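\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NCSym}{\operatorname{NCSym}}
\newcommand{\NCQSym}{\operatorname{NCQSym}}
\newcommand{\FQSym}{\operatorname{FQSym}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\inv}[1]{\left\langle #1\right\rangle}

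\title{The growth of noncommutative coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasisymmetric functions in noncommuting variables,
coinvariants, inverse systems, nilpotence}

\begin{document}
\begin{abstract}
The quotients of the free associative algebra on $n$ variables by
quasisymmetric, $r$-quasisymmetric, and free quasisymmetric polynomials
were recently shown to be finite dimensional. Their first vanishing
degrees were known only to lie between $n\log n$ and an exponential in $n$.

We determine the logarithms of these degrees up to absolute constant
factors, uniformly in $n$, $r$, and the field. For $r$-quasisymmetric
coinvariants in characteristic $p$, the answer is
\[
 n\log\min(n,\,2+\log r)+\lfloor n/p\rfloor\log r,
\]
where the second term is absent in characteristic zero. In the
quasisymmetric and free quasisymmetric cases, the vanishing degree is
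exponential in $n$, the dimension is doubly exponential, and the defining
ideal needs generators of exponential degree. The exponential growth
rates exist and are different for the two families.

The lower bounds come from an inequality between a Hilbert series and
the composition of two Hilbert series on smaller alphabets. The upper
bounds combine a filtration by word support with an action of a small
symmetric group on the letters that occur rarely. We also answer in the
negative a question of Aliniaeifard, Bergeron, Li, and Li on the
sharpness of their nilpotence criterion.
\end{abstract}
\maketitle

\section{Introduction}

The top degree is one of the basic invariants of a coinvariant algebra.
In $n$ commuting variables it is $\binom n2$ for symmetric
relations~\cite{Chevalley55} and $n-1$ for quasisymmetric
relations~\cite{ABB04}. Aval, Bergeron, and Li~\cite{ABL10} began the
study of the corresponding quotients in noncommuting variables and
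conjectured that they are finite dimensional. Aliniaeifard, Bergeron, Li,
and Li~\cite{ABLL26} recently proved this, together with analogues for two
further families, and asked how fast the quotients grow. We answer this
question on a logarithmic scale, for all of these families and over every
field.

Let $\kk$ be a field and $R_n=\kk\inv{x_1,\ldots,x_n}$. We consider
\[
 C_n=R_n/\inv{\NCSym_n^+},\qquad
 T_n^{(r)}=R_n/\inv{r\text{-}\NCQSym_n^+},\qquad
 \SC_n=R_n/\inv{\FQSym_n^+}.
\]
The ideals are two-sided. They are generated, respectively, by the
positive-degree symmetric, $r$-quasisymmetric~\cite{ALW24}, and free
quasisymmetric~\cite{DHT02} polynomials, which we recall in
Section~\ref{ssec:words}. The middle family runs from the quasisymmetric
quotient $T_n=T_n^{(1)}$ to $C_n$, its degreewise limit as $r\to\infty$.
For such a quotient $A$, let $\nu(A)$ be the least $d\geq1$ with $A_d=0$,
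and put $\nu(A)=\infty$ if there is none. We write $p$ for the
characteristic of $\kk$, with the convention that $p=\infty$ and
$\lfloor n/p\rfloor=0$ in characteristic zero. Logarithms are natural.

The best previous estimates are those of~\cite{ABLL26}. For $n\geq4$,
\[
 \nu(T_n)\leq7\cdot2^{n-4},\qquad
 \nu(T_n^{(r)})\leq4r(r+1)^{n-3},\qquad
 \nu(\SC_n)\leq8\cdot3^{n-3},
\]
with a smaller constant factor for $T_n$ in characteristic zero when
$n\geq7$. The lower bound proved there for $T_n$ and $\SC_n$ is
$(1-o(1))n\log n$. These estimates leave open whether the vanishing
degrees are polynomial or exponential in $n$, and how they depend on $r$
and on the field. Our main result settles both points.

\begin{maintheorem}\label{thm:A}
There is an absolute constant $c>0$ such that, over every field and for
all $n\geq2$ and $r\geq1$,
\[
 c\,\Phi\leq\log\nu(T_n^{(r)})\leq4\Phi,\qquad
 \Phi=n\log\min(n,\,2+\log r)+\lfloor n/p\rfloor\log r.
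\]
In positive characteristic, we also have
\[
 (2r)^{\lfloor n/p\rfloor}\leq\nu(T_n^{(r)})
 \leq(p+1)^n\,r^{\lfloor n/p\rfloor}.
\]
\end{maintheorem}

Thus, in characteristic zero and for large $n$, the correct base of the
exponential is a power of $\log r$, in place of $r+1$. In characteristic
$p$ and for fixed $n$, the vanishing degree grows polynomially in $r$,
with exponent exactly $\lfloor n/p\rfloor$.

The same growth governs the dimension and the defining relations. Let
$\beta(A)$ be the least $e$ such that the defining ideal of $A$ is
generated in degrees at most $e$.

\begin{maintheorem}\label{thm:B}
Fix a field, and let $A=T^{(r)}$ or $\SC$. There is a constant
$\gamma(A)>1$ such that each of
\[
 \nu(A_n),\qquad \beta(A_n),\qquad \log\dim A_n
\]
is $\gamma(A)^{n+o(n)}$ as $n\to\infty$. Over every field,
\[
 3^{1/3}\leq\gamma(T)\leq1.88,\qquad 2\leq\gamma(\SC)\leq3.
\]
In characteristic zero, as $r\to\infty$,
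\[
 (\log r)^{1/2-o(1)}\leq\gamma(T^{(r)})\leq e\,(2+\log r).
\]
\end{maintheorem}

The inequality $\gamma(\SC)\leq3$ is taken from~\cite{ABLL26}. The lower
bounds for $T_n$ and $\SC_n$ are explicit, and they are attained in every
case computed there (Section~\ref{ssec:small}). At $n=100$ they give
$\nu(T_n)>7\times10^{15}$ and $\nu(\SC_n)>6\times10^{29}$, compared with
the previous bounds $273$ and $400$.

The source of exponential growth is the following inequality. Splitting
the alphabet is known to bound the Hilbert series below by a
\emph{product} of two smaller ones~\cite[Section 3.4]{ABLL26}. We show
that the product can be replaced by a \emph{composition}.

\begin{maintheorem}\label{thm:C}
Let $A=C$, $T^{(r)}$, or $\SC$, over any field, and put
$P_n(t)=t\Hilb(A_n;t)$. For all $a,b\geq0$, coefficientwise,
\[
 P_{a+b}(t)\geq P_a(P_b(t)).
\]
In particular, $\nu(A_{a+b})\geq\nu(A_a)\,\nu(A_b)$.
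\end{maintheorem}

The construction follows the pattern of the Zimin words
$a$, $aba$, $abacaba,\ldots$, in which every factor contains some letter
exactly once~\cite{Zimin82}. The same pattern is familiar from
conflict-free colorings of paths~\cite{Smo10}.

Our last result concerns the general criterion of~\cite{ABLL26}. Let $X$
be an alphabet of size $n$. For each nonempty $S\subseteq X$, let $L_S$
be a homogeneous two-sided ideal of $R_S=\kk\inv{S}$. The family is
\emph{compatible with restriction} if, for $S\subseteq Y\subseteq X$,
every element of $L_S$ is obtained from an element of $L_Y$ by setting
the letters outside $S$ to zero. When each $L_S$ also contains all words
using every letter of $S$, it is shown there that
$\nu(R_X/L_X)\leq7\cdot2^{n-4}$ for $n\geq4$. Question~7.3
of~\cite{ABLL26} asks whether this bound is attained for every such $n$.

\begin{maintheorem}\label{thm:D}
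Suppose that $(L_S)$ is compatible with restriction and that each $L_S$
contains all words using every letter of $S$. Then
$\nu(R_X/L_X)\leq1.92^{\,n}$ over every field, and the bound
$7\cdot2^{n-4}$ is not attained for any $n\geq7$.
\end{maintheorem}

By Theorem~\ref{thm:B}, no subexponential bound is possible here. We do
not determine the constants $\gamma(A)$ exactly. For $C_n$ with $p>n$, our
estimates place $\nu(C_n)$ between $(n!)^{1/2-o(1)}$ and $n!$, and we do
not close this gap.

Section~\ref{sec:interleaving} proves Theorem~\ref{thm:C} and the
explicit lower bounds. Section~\ref{sec:upper} proves the upper bound for
$r$-quasisymmetric coinvariants. Section~\ref{sec:criterion} proves
Theorem~\ref{thm:D} and its refinement for $T_n$.
Section~\ref{sec:growth} completes the proofs of Theorems~\ref{thm:A}
and~\ref{thm:B}, and Section~\ref{sec:questions} collects further
questions.

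\section{Interleaving and lower bounds}\label{sec:interleaving}

\subsection{Words and harmonics}\label{ssec:words}
Alphabets are finite and totally ordered, and
$X_n=\{x_1<\cdots<x_n\}$. For a word $w$, write $|w|$ for its length,
$\supp(w)$ for its set of letters, and $\|w\|=|\supp(w)|$. The positions
occupied by one letter of $w$ form a \emph{block} of $w$. Each family is
defined by an equivalence relation on words of the same length.
\begin{itemize}
\item For $C$, two words are equivalent if they have the same blocks.
\item For $T^{(r)}$, they must have the same blocks, and their letters
must induce the same order on the blocks of size at least $r$;
see~\cite[proof of Lemma 4.1]{ABLL26}.
\item For $\SC$, they must have the same standardization, that is, the
same set of inversions $\{(i,j):i<j,\ w_i>w_j\}$.
\end{itemize}
In each case, the defining ideal of $A_n$ is generated by the sums of the
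equivalence classes of nonempty words on $X_n$. We have $A_0=A_1=\kk$, so
$\nu(A_0)=\nu(A_1)=1$. Two properties follow directly from the
definitions.
\begin{enumerate}
\item[(P1)] The equivalence of two words does not depend on the ambient
alphabet.
\item[(P2)] Suppose that every letter of $Y$ is smaller than every letter
of $Z$. If two words on $Y\cup Z$ have their $Z$-letters in the same
positions, equal $Y$-subwords, and equivalent $Z$-subwords, then they are
equivalent.
\end{enumerate}

We work with inverse systems, as in~\cite{ABL10}. A \emph{harmonic} of
degree $d$ for a homogeneous two-sided ideal $L\subseteq R_n$ is a
function $\phi:X_n^d\to\kk$ whose linear extension vanishes on $L_d$.
These functions form the dual of $(R_n/L)_d$. The \emph{words of $\phi$}
are those on which $\phi$ is nonzero. If $\phi$ is harmonic, then so is
$u\mapsto\phi(vuv')$ for fixed words $v,v'$.

For one of the three families and a nonempty interval $I$ of positions,
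call a function $\phi$ \emph{balanced on $I$} if
\begin{equation}\label{eq:balanced}
 \sum_{u\in\mathcal C}\phi(vuv')=0
\end{equation}
for every class $\mathcal C$ of words of length $|I|$ and all words
$v,v'$ filling the positions before and after $I$. Thus $\phi$ is
harmonic exactly when it is balanced on every interval.

\subsection{Composition of Hilbert series}
Let $Y$ and $Z$ be as in (P2). Let $\psi$ be a function on $Z^k$, and let
$\phi_0,\ldots,\phi_k$ be harmonics on $Y$ of degrees
$d_0,\ldots,d_k\geq0$. Their \emph{interleaving} is the function
\[
 \chi(u_0z_1u_1\cdots z_ku_k)
 =\psi(z_1\cdots z_k)\,\phi_0(u_0)\cdots\phi_k(u_k),
 \qquad u_i\in Y^{d_i},\quad z_i\in Z,
\]
extended by zero to the other words of that length on $Y\cup Z$. We call
the positions of $z_1,\ldots,z_k$ \emph{marked}.

\begin{lemma}\label{lem:interleaving}
The function $\chi$ is balanced on every interval without marked
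positions. If the marked positions in an interval $I$ are those of
$z_i,\ldots,z_j$, and $\psi$ is balanced on $\{i,\ldots,j\}$, then $\chi$
is balanced on $I$.
\end{lemma}
\begin{proof}
An interval without marked positions lies within one $u_i$. Only words on
$Y$ then contribute to~\eqref{eq:balanced}. By (P1), those in
$\mathcal C$ form a class on $Y$ or the empty set. The sum vanishes
because $\phi_i$ is harmonic.

In the second case, the only words of $\mathcal C$ that can contribute
have their $Z$-letters exactly at the marked positions. Group these words
by their $Y$-subword. By (P2), the $Z$-subwords in one group run through
a union of classes on $Z$. The factors $\phi_0,\ldots,\phi_k$ are
constant on the group, and $\psi$ sums to zero over each of these
classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $|Z|=a$ and $|Y|=b$. By Lemma~\ref{lem:interleaving}, for each
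sequence $(d_0,\ldots,d_k)$ interleaving gives a linear map
\[
 (A_a)_k^*\otimes(A_b)_{d_0}^*\otimes\cdots\otimes(A_b)_{d_k}^*
 \longrightarrow(A_{a+b})_{k+d_0+\cdots+d_k}^*.
\]
It is injective, since it multiplies functions of disjoint sets of
positions. Different sequences give functions with disjoint sets of
words. Hence
\[
 \Hilb(A_{a+b};t)\geq
 \sum_{k\geq0}\dim(A_a)_k\,t^k\Hilb(A_b;t)^{k+1}
\]
coefficientwise. Multiply by $t$. The last assertion follows from
$\deg P_n=\nu(A_n)$.
\end{proof}

On two letters, the function $\epsilon$ with values $1$ and $-1$ is a
harmonic of degree one. Thus $\nu(A_2)\geq2$ for every family.

\begin{corollary}\label{cor:dimension}
If $n\geq2$ and $A_n$ is finite dimensional, then
\[
 2^{\nu(A_{n-2})}\leq\dim A_n\leq n^{\nu(A_n)},\qquad
 \nu(A_{n-2})<\beta(A_n)\leq\nu(A_n).
\]
\end{corollary}
\begin{proof}
Both upper bounds hold because the ideal contains all words of length
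$\nu(A_n)$. Put $e=\nu(A_{n-2})$. Theorem~\ref{thm:C} gives
$\dim A_n\geq P_{n-2}(P_2(1))\geq P_{n-2}(2)\geq2^e$.

Now take $|Z|=2$ and $\psi=\epsilon^{\otimes k}$, and let every $\phi_i$
be a nonzero harmonic of degree $e-1$ on $n-2$ letters. An interval of
length at most $e$ contains at most one marked position, so $\chi$ is
balanced on it. Therefore $\chi$ annihilates the ideal generated by all
relations of degree at most $e$. Since $\chi\ne0$ and $k$ is arbitrary,
that ideal has infinite codimension.
\end{proof}

\subsection{Small alphabets and standardized coinvariants}\label{ssec:small}
Theorem~\ref{thm:C} turns an estimate on one alphabet into an estimate on
all larger ones.

\begin{proposition}\label{prop:seeds}
Over every field, the following inequalities hold.
\begin{enumerate}
\item $\nu(T_n)\geq2^i3^j$ whenever $i,j\geq0$ and $2i+3j\leq n$.
\item $\nu(T_n^{(r)})\geq\min(\nu(C_k),2r)^{\lfloor n/k\rfloor}$ for
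every $k\geq1$.
\item $\nu(T_n^{(r)})\geq(2r)^{\lfloor n/p\rfloor}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The coefficients of $(x_1-x_3)^2-(x_2-x_3)^2$ form a harmonic for $T_3$.
Indeed, they sum to zero in each position, and also over the constant,
the increasing, and the decreasing words of length two. Thus
$\nu(T_3)\geq3$, and (1) follows from Theorem~\ref{thm:C}.

A word of length less than $2r$ has at most one block of size at least
$r$. Hence $T_k^{(r)}$ and $C_k$ agree in degrees less than $2r$, which
gives (2). For (3), we may assume $p<\infty$. On $p$ letters, the
symmetric class of a nonempty word $w$ has $p(p-1)\cdots(p-\|w\|+1)$
elements. Constant functions are therefore harmonic for $C_p$ in every
degree, as in~\cite[Proposition 1]{ABLL26}. Apply (2) with $k=p$.
\end{proof}

For standardized coinvariants, one new letter suffices to double the
vanishing degree.

\begin{proposition}\label{prop:doubling}
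Over every field, $\nu(\SC_{n+1})\geq2\nu(\SC_n)$ for $n\geq1$.
Consequently, $\nu(\SC_n)\geq2^{n-1}$.
\end{proposition}
\begin{proof}
Let $\phi$ be a nonzero harmonic of degree $d=\nu(\SC_n)-1$ on $X_n$. Let
$\phi'$ be its copy on $X'=\{x_1,\ldots,x_{n-1},x_{n+1}\}$. Define
\[
 \chi(ux_nv)=\phi(u)\phi'(v),\qquad
 \chi(ux_{n+1}v)=-\phi(u)\phi'(v),\qquad
 u\in X_n^d,\quad v\in(X')^d,
\]
and let $\chi$ vanish on all other words of length $2d+1$. By (P1),
$\chi$ is balanced on every interval avoiding the middle position.

The words $ux_nv$ and $ux_{n+1}v$ have the same inversions. In both, the
middle letter is inverted with no letter of $u$, and with exactly those
letters of $v$ that lie in $X_{n-1}$. Their factors on any interval
containing the middle position are therefore equivalent, and their
contributions to~\eqref{eq:balanced} cancel. Thus $\chi$ is a nonzero
harmonic of degree $2d+1$.
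\end{proof}

The table compares these bounds with the characteristic-zero computations
of~\cite[Section 5.1 and Remark 3.6]{ABLL26}. Together they give
$\nu(T_6)=9$.
\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\midrule
lower bound for $\nu(T_n)$ & 1 & 2 & 3 & 4 & 6 & 9 & 12\\
computed $\nu(T_n)$ & 1 & 2 & 3 & 4 & 6 & $\leq9$ & \\
\midrule
lower bound for $\nu(\SC_n)$ & 1 & 2 & 4 & 8 & 16 & 32 & 64\\
computed $\nu(\SC_n)$ & 1 & 2 & 4 & 8 & & & \\
\bottomrule
\end{tabular}
\end{center}

\section{Degree bounds for \texorpdfstring{$r$}{r}-quasisymmetric
coinvariants}\label{sec:upper}

The argument of~\cite{ABLL26} loses a factor $r+1$ for each letter. We
show that one factor $r$ pays for $m$ letters at once, provided that
$(m-1)!$ is invertible.

\begin{theorem}\label{thm:upper}
For all $n\geq0$ and $r\geq1$, and every integer $m$ with
$1\leq m\leq p$,
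\[
 \nu(T_n^{(r)})\leq(m+1)^n\,r^{\lfloor n/m\rfloor}.
\]
\end{theorem}

\subsection{A linear Bergman--Isaacs bound}
Bergman and Isaacs~\cite{BI73} showed that if a finite group $G$ acts on
a ring $B$ without $|G|$-torsion and $(B^G)^K=0$, then $B^{h^K}=0$. Their
$h$ has $\log h$ of order $|G|^2$. For solvable $G$ and $K=1$ they
obtained the exponent $|G|$; see~\cite{BG21} for the problem of improving
the general bound. We need a bound polynomial in $K$ and $|G|$. It is an
auxiliary result here, for which we claim no priority, and we give a
complete proof. The last step is the standard device behind
Harder--Narasimhan filtrations~\cite{HN75}.

For $G$-modules $V_1,\ldots,V_d$ and $0\leq a\leq b\leq d$, put
$V_{a,b}=V_{a+1}\otimes\cdots\otimes V_b$, with $V_{a,a}=\kk$.

\begin{lemma}\label{lem:BI}
Suppose that $|G|$ is invertible in $\kk$ and that the $V_i$ are finite
dimensional. If $K\geq1$ and $d\geq K|G|$, then
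\[
 V_{0,d}=\sum_{0\leq a_0<\cdots<a_K\leq d}
 V_{0,a_0}\otimes V_{a_0,a_1}^G\otimes\cdots\otimes
 V_{a_{K-1},a_K}^G\otimes V_{a_K,d}.
\]
\end{lemma}
\begin{proof}
Put $W_a=W_a^0=V_{a,d}$ and, for $s\geq1$,
\[
 W_a^{s}=\sum_{b>a}V_{a,b}^G\otimes W_b^{s-1},\qquad
 L_a=\sum_{b\geq a}V_{a,b}\otimes W_b^K.
\]
These are $G$-submodules of $W_a$, and we must show $L_0=W_0$.

Write $\Fun(G,W)$ for the space of functions from $G$ to $W$. Let
$E_a^s\subseteq\Fun(G,W_a)$ be the span of the functions
\begin{equation}\label{eq:functions}
 g\longmapsto v\otimes gw,\qquad
 v\in V_{a,b},\quad w\in W_b^s,\quad b\geq a.
\end{equation}
Let $D_a^s\subseteq E_a^s$ be the span of those with $b>a$, so that
$D_a^s=V_{a+1}\otimes E_{a+1}^s$ for $a<d$. Given a subspace
$U\subseteq W_a$, use a bar for images in $W_a/U$ or $\Fun(G,W_a/U)$, and
set
\[
 e_a(U)=\sum_{s=0}^{K-1}\dim\overline{E_a^s}.
\]
We prove by descending induction on $a$ that
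\begin{equation}\label{eq:slope}
 e_a(U)\geq(d-a+1)\dim(W_a/U)
 \qquad\text{for every subspace }U\supseteq L_a.
\end{equation}
This suffices, because $e_0(L_0)\leq K|G|\dim(W_0/L_0)$ and $d+1>K|G|$.
For $a=d$, the inequality holds since $E_d^0$ consists of the constant
functions. Let $a<d$.

First let $U\supseteq L_a$ be arbitrary. Choose a basis $v_1,v_2,\ldots$
of $V_{a+1}$, and filter $W_a/U$ by the images of
$\sum_{h\leq i}v_h\otimes W_{a+1}$. The successive quotients have the form
$W_{a+1}/U_i$, and $U_i\supseteq L_{a+1}$ because
$V_{a+1}\otimes L_{a+1}\subseteq U$. The functions in
$v_i\otimes E_{a+1}^s$ take values in the $i$th step of the filtration.
Modulo the preceding step, they give the image of $E_{a+1}^s$ in
$\Fun(G,W_{a+1}/U_i)$. Hence, by induction,
\begin{equation}\label{eq:old}
 \sum_{s=0}^{K-1}\dim\overline{D_a^s}
 \geq\sum_ie_{a+1}(U_i)\geq(d-a)\dim(W_a/U).
\end{equation}

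Next suppose that $U$ is $G$-stable. The map
$\theta(f)=|G|^{-1}\sum_gg^{-1}f(g)$ is then defined on
$\Fun(G,W_a/U)$. It sends the function~\eqref{eq:functions} to the class
of $\mathcal R(v)\otimes w$, where $\mathcal R(v)$ is the average of $v$
over $G$. Thus $\theta(\overline{E_a^s})\supseteq\overline{W_a^s}$ and
$\theta(\overline{D_a^s})\subseteq\overline{W_a^{s+1}}$, so
\[
 \dim\overline{E_a^s}-\dim\overline{D_a^s}
 \geq\dim\overline{W_a^s}-\dim\overline{W_a^{s+1}}.
\]
The right-hand sides for $0\leq s<K$ sum to $\dim(W_a/U)$, since
$W_a^K\subseteq U$. With~\eqref{eq:old}, this proves~\eqref{eq:slope} for
$G$-stable $U$.

Finally, put $\delta(U)=e_a(U)-(d-a+1)\dim(W_a/U)$. The formula
\[
 \dim\overline{E_a^s}=\dim E_a^s-\dim\bigl(E_a^s\cap\Fun(G,U)\bigr)
\]
shows that $\delta(U+U')+\delta(U\cap U')\leq\delta(U)+\delta(U')$. Among
the subspaces containing $L_a$, those minimizing $\delta$ are therefore
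closed under sums, and there is a unique largest one, $U_0$. The action
$(h\cdot f)(g)=hf(h^{-1}g)$ preserves each $E_a^s$ and carries
$\Fun(G,U)$ to $\Fun(G,hU)$. Hence $\delta(hU)=\delta(U)$, and $U_0$ is
$G$-stable. The previous case gives $\delta(U_0)\geq0$, which
proves~\eqref{eq:slope} for every $U$.
\end{proof}

\subsection{Words with few light letters}
Fix $n$ and $r$, and let $J$ be the defining ideal of $T_n^{(r)}$. A
letter is \emph{light} in $w$ if it occurs fewer than $r$ times, possibly
not at all. Let $Z(w)\subseteq X_n$ be the set of light letters.

For $Z\subsetneq X_n$, let $B_Z$ be the space of polynomials that are
invariant under all permutations of $Z$ and involve only words with
$Z(w)\subseteq Z$. Then
\begin{equation}\label{eq:product}
 B_ZB_{Z'}\subseteq B_{Z\cap Z'}.
\end{equation}
For $0\leq j<n$, put $\mathcal B_j=\sum_{|Z|\leq j}B_Z$. On these spaces,
the support argument of~\cite{ABLL26} works with no dependence on $r$.

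\begin{lemma}\label{lem:symmetrized}
Over every field, $\mathcal B_j^{\,2^j}\subseteq J$ for $0\leq j<n$.
\end{lemma}
\begin{proof}
Let $[w]$ be the sum of the distinct words obtained from $w$ by permuting
the letters of $Z(w)$. Then $[w]\in B_{Z(w)}$, and $\mathcal B_j$ is
spanned by the elements $[w]$ with $|Z(w)|\leq j$.

Suppose $|Z(v)|=j$. The words equivalent to $v$ are obtained by
relabelling the letters outside $Z(v)$ in an order-preserving way and the
light letters by an arbitrary bijection onto the remaining letters. For
each $j$-subset $Z'\subseteq X_n$, those with light set $Z'$ form one
orbit under the permutations of $Z'$. Choosing a word $v_{Z'}$ in each
orbit, we obtain
\begin{equation}\label{eq:class}
 \sum_{|Z'|=j}[v_{Z'}]\in J,\qquad [v_{Z(v)}]=[v].
\end{equation}
In particular, $\mathcal B_0\subseteq J$.

It remains to show $\mathcal B_j^2\subseteq\mathcal B_{j-1}+J$ for
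$j\geq1$. Let $[u],[v]\in\mathcal B_j$. By~\eqref{eq:product}, their
product lies in $\mathcal B_{j-1}$ unless $Z(u)=Z(v)=Z$ has size $j$. In
that case, \eqref{eq:class} gives
\[
 [u][v]\equiv-\sum_{Z'\ne Z}[u][v_{Z'}]\pmod J,
\]
and each term on the right lies in
$B_{Z\cap Z'}\subseteq\mathcal B_{j-1}$.
\end{proof}

We now remove the invariance assumption. In a long product the light
letters vary from factor to factor, and may range over the whole
alphabet. A single copy of $S_j$ can nevertheless be made to act on all
the factors consistently.

\begin{proposition}\label{prop:light}
Let $0\leq j<n$, and suppose that $j!$ is invertible in $\kk$. Every
product of $2^jj!$ words, each having at most $j$ light letters, belongs
to $J$.
\end{proposition}
\begin{proof}
Let the words be $w_1,\ldots,w_d$, where $d=2^jj!$, and choose $j$-subsets
$Z_t\supseteq Z(w_t)$. Successively choose bijections
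$\iota_t:Z_t\to\{1,\ldots,j\}$ so that $\iota_{t+1}$ agrees with $\iota_t$
on $Z_t\cap Z_{t+1}$. Let $V_t$ be the span of the words of length $|w_t|$
whose light letters all lie in $Z_t$. The group $G=S_j$ acts on $V_t$ by
permuting $Z_t$ through $\iota_t$.

Fix $a<b$ and put $Z=Z_{a+1}\cap\cdots\cap Z_b$. The maps
$\iota_{a+1},\ldots,\iota_b$ agree on $Z$. Every permutation of $Z$,
extended by the identity on $X_n\setminus Z$, is therefore induced on all
of $V_{a+1},\ldots,V_b$ by one element of $G$. Moreover, every letter
outside $Z$ occurs at least $r$ times in each word of
$V_{a+1}\cdots V_b$. Thus concatenation maps $V_{a,b}^G$ into
$B_Z\subseteq\mathcal B_j$.

Lemma~\ref{lem:BI} with $K=2^j$ now gives
$w_1\cdots w_d\in R_n\mathcal B_j^{\,2^j}R_n$, which is contained in $J$
by Lemma~\ref{lem:symmetrized}.
\end{proof}

\subsection{The degree bound}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
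Write $\nu_t=\nu(T_t^{(r)})$, and use induction on $n$. If $n<m$, then
$n!$ is invertible. Apply Lemma~\ref{lem:BI} with $G=S_n$, $K=1$, and
$V_i=(R_n)_1$. Since $J$ contains the positive-degree symmetric
polynomials, it gives $\nu_n\leq n!\leq(m+1)^n$.

Let $n\geq m$, and let $F_s$ be the span of the words $w$ with
$\|w\|\geq s$. We use the lifting step of~\cite[Lemma 3.2]{ABLL26}, in
the form
\begin{equation}\label{eq:support}
 (R_n)_{\nu_0+\cdots+\nu_{s-1}}\subseteq F_s+J,\qquad1\leq s\leq n.
\end{equation}
This is clear for $s=1$. To pass from $s$ to $s+1$, consider words $u,v$
with $\|u\|\geq s$ and $|v|=\nu_s$. If $uv\notin F_{s+1}$, then $v$ is a
word on the $s$-letter alphabet $S=\supp(u)$, so it lies in the defining
ideal on $S$. Replace each class sum on $S$ by the corresponding class
sum on $X_n$. By (P1), $v$ is then congruent modulo $J$ to a combination
of words containing a letter outside $S$. Hence $uv\in F_{s+1}+J$.

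Next, a product of $mr$ words from $F_{n-m+1}$ has at most $m-1$ light
letters. Indeed, any set of $m$ letters meets the support of each factor,
so one of these letters occurs at least $r$ times in the product.
Proposition~\ref{prop:light} with $j=m-1$ shows that a product of
$2^{m-1}m!\,r$ words from $F_{n-m+1}$ lies in $J$. By~\eqref{eq:support}
and the induction hypothesis,
\[
 \nu_n\leq2^{m-1}m!\,r\sum_{t=0}^{n-m}\nu_t
 \leq2^mm!\,(m+1)^{n-m}r^{\lfloor n/m\rfloor}.
\]
The inequality of arithmetic and geometric means gives
$2^mm!\leq(m+1)^m$, which completes the induction.
\end{proof}

\section{The restriction criterion}\label{sec:criterion}

Let $(L_S)$ satisfy the hypotheses of Theorem~\ref{thm:D}. In this
section, harmonics are taken with respect to $L_X$. A nonempty word $u$
belongs to $L_{\supp(u)}$, and so has a homogeneous lift to $L_X$ in which
every other word contains a letter outside $\supp(u)$. This gives an
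exchange property.
\begin{enumerate}
\item[(E)] If $u$ is a nonempty word of a harmonic $\phi$, then $\phi$
has a word $u'$ with $\supp(u')\not\subseteq\supp(u)$.
\end{enumerate}

\begin{definition}
A length $\ell\geq1$ \emph{forces} $s$ if every nonzero harmonic of degree
$\ell$ has a word $u$ with $\|u\|\geq s$. It \emph{strongly forces} $s$
if, in addition, for every such $u$ the harmonic has a word $u'$ with
$\|u'\|\geq s$ and $\supp(u')\not\subseteq\supp(u)$.
\end{definition}

Fixing a prefix and a suffix preserves harmonicity. We may therefore use
(E) and these definitions to replace one factor of a word of $\phi$ while
leaving the rest unchanged. If $\ell$ forces $n$, then
$\nu(R_X/L_X)\leq\ell$ by (E). Also, $1$ strongly forces $1$.

\begin{lemma}\label{lem:double}
If $\ell$ forces $s$, then $2\ell$ strongly forces $s+1$.
\end{lemma}
\begin{proof}
By (E), it suffices to show that a letter $z$ occurring in some word of a
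harmonic of degree $2\ell$ occurs in one with at least $s+1$ distinct
letters. Write the given word as $uv$ with $|u|=|v|=\ell$. By symmetry,
assume that $z$ occurs in $u$. Replace $v$ so that $\|v\|\geq s$. If
$\|uv\|>s$, we are done. Otherwise $\supp(v)$ has size $s$ and contains
$z$. Now replace $u$ so that $\|u\|\geq s$. Either $u$ has a letter
outside $\supp(v)$, or $\supp(u)=\supp(v)$ and (E) supplies a replacement
that does.
\end{proof}

\begin{lemma}\label{lem:triple}
If $\ell$ strongly forces $s\geq1$ and $\ell'$ strongly forces $s+1$, then
$3\ell'+\ell$ forces $s+3$.
\end{lemma}
\begin{proof}
Suppose that $\phi\ne0$ has degree $3\ell'+\ell$ and that all its words
have at most $s+2$ distinct letters. By (E),
\begin{equation}\label{eq:nosplit}
 \text{no word $vuv'$ of $\phi$ has }\|u\|=\|vv'\|=s+2.
\end{equation}
Write the words of $\phi$ as $w_1w_2w_3b$, where $|w_i|=\ell'$ and
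$|b|=\ell$, and put $S_i=\supp(w_i)$ and $B=\supp(b)$. We consider only
words with $|S_i|\geq s+1$ and $|B|\geq s$. Replacing the four factors in
turn shows that such words exist. By strong forcing, we can
\emph{exchange} any one factor for another that satisfies the same
inequality and contains a letter outside the old factor's support.

Call a word \emph{good} if $|S_1\cup S_2|=|S_2\cup S_3|=s+2$. If the first
equality fails, then $S_1=S_2$, and exchanging $w_1$ makes it hold. The
same applies to $w_3$. Thus good words exist.

In a good word, apply~\eqref{eq:nosplit} to $u=w_1w_2$ and to $u=w_2w_3$.
This gives $|S_1|=|S_3|=s+1$ and $B\subseteq S_1\cap S_3$. Exchanging $b$
produces another good word, whose last factor has support
$B'\not\subseteq B$. Since $|B\cup B'|\geq s+1$, we obtain
\begin{equation}\label{eq:ends}
 S_1=S_3=B\cup B'.
\end{equation}
In particular, $S_1=S_3$ in every good word.

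Now exchange $w_3$ in a good word. The new support $S_3'$ differs from
$S_1$, so the new word is not good. This forces $S_3'=S_2$, of size $s+1$.
Since we still have $\|w_1w_2\|=s+2$, \eqref{eq:nosplit} gives
$B\subseteq S_3'=S_2$. Thus every good word has $B\subseteq S_2$ and
$|S_2|=s+1$. Applying this to both words used in~\eqref{eq:ends}, we get
$S_1\subseteq S_2$. This contradicts $|S_1\cup S_2|=s+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Define
\[
 (d_1,d_2,d_3,d_4)=(1,2,4,7),\qquad
 d_{s+3}=6d_s+2d_{s-1}\quad(s\geq2).
\]
By Lemmas~\ref{lem:double} and~\ref{lem:triple}, $d_s$ forces $s$ for
every $s$. Since $1.92^4>6\cdot1.92+2$, induction gives
$d_n\leq1.92^{\,n}$. Also $d_7=50$, so Lemma~\ref{lem:double} gives
$\nu(R_X/L_X)\leq50\cdot2^{n-7}<7\cdot2^{n-4}$ for $n\geq7$.
\end{proof}

\begin{corollary}\label{cor:T}
Over every field, $\nu(T_n)\leq1.88^{\,n}$.
\end{corollary}
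\begin{proof}
The quasisymmetric ideals satisfy the hypotheses of
Theorem~\ref{thm:D}; see~\cite[Section 3.2]{ABLL26}. Distinct words in one
quasisymmetric class have distinct supports of the same size. A length
that forces $s$ therefore strongly forces $s$. Lemma~\ref{lem:triple} now
gives the recurrence $d_{s+3}=3d_{s+1}+d_s$, with initial values $1,2,4$,
and $1.88^3>3\cdot1.88+1$.
\end{proof}

\section{Growth estimates}\label{sec:growth}

\subsection{Symmetric coinvariants}
To use Proposition~\ref{prop:seeds}(2), we need a lower bound for
$\nu(C_n)$ by a positive power of $n!$. The polynomial bound
of~\cite[Theorem 5.2]{ABLL26} is not enough for this. The following
estimate is.

\begin{lemma}\label{lem:symmetric}
As $n\to\infty$, we have $\nu(C_n)\geq(n!)^{1/2-o(1)}$, uniformly in the
field. If $p>n$, then $\nu(C_n)\leq n!$.
\end{lemma}
\begin{proof}
The upper bound is Lemma~\ref{lem:BI} with $K=1$. For the lower bound, we
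may work over $\mathbb Q$. Indeed, the relations in each degree are given
by an integer matrix, whose rank cannot increase modulo a prime.

Let $m\geq4$, and let $V$ be the space of functions on $X_m$ with sum
zero. It has dimension $m-1$, and every nonidentity element of $S_m$ has
trace of absolute value at most $m-3$ on it. Hence, for $j\geq m^3$,
\[
 \frac{\dim(V^{\otimes j})^{S_m}}{\dim V^{\otimes j}}
 \leq\frac1{m!}+\Bigl(1-\frac2{m-1}\Bigr)^j\leq\frac2{m!}.
\]
Put $L=\lfloor\sqrt{m!}\rfloor$. There are at most $\binom L2<m!/2$
intervals of at least $m^3$ factors in $V^{\otimes L}$. Counting
dimensions gives a nonzero $\psi\in V^{\otimes L}$ that is killed by
averaging over $S_m$ on each of these intervals.

We use a few extra letters to handle the short intervals. Let $k$ be
least with $2^k>m^3$, and adjoin letters $y_a,y_a'$ for $1\leq a\leq k$.
Let $\epsilon_a$ take the values $1$ and $-1$ on $y_a$ and $y_a'$, and $0$
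on all other letters. Let $a_1,a_2,\ldots$ be the directions of the
successive edges in a walk that goes repeatedly around a Hamiltonian
cycle of the $k$-cube. Every nonempty run of fewer than $2^k$ consecutive
terms contains some value an odd number of times. Set
\[
 \phi(u_1z_1u_2\cdots z_{L-1}u_L)
 =\psi(u_1\cdots u_L)\prod_{i=1}^{L-1}\epsilon_{a_i}(z_i),
 \qquad u_i\in X_m,
\]
and extend $\phi$ by zero.

Over $\mathbb Q$, the function $\phi$ is balanced on an interval as soon
as it is killed by averaging on that interval over some subgroup of
$S_{m+2k}$. If the interval contains no $z_i$, it is a single position,
and $S_m$ works because $V^{S_m}=0$. If it contains between $1$ and
$2^k-1$ of the $z_i$, then some transposition $(y_a\ y_a')$ acts by $-1$.
Otherwise it contains at least $2^k-1\geq m^3$ of the $u_i$, and $S_m$
works by the choice of $\psi$.

Thus $\nu(C_{m+2k})\geq2L\geq\sqrt{m!}$. By Theorem~\ref{thm:C},
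$\nu(C_n)$ is nondecreasing in $n$. Take the largest $m$ with
$m+2k\leq n$, which is $n-O(\log n)$.
\end{proof}

\subsection{Proofs of the growth theorems}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inequalities in positive characteristic are
Proposition~\ref{prop:seeds}(3) and Theorem~\ref{thm:upper} with $m=p$.

In general, put $M=\min(n,2+\log r)\geq2$. For the upper bound, apply
Theorem~\ref{thm:upper} with
\[
 m=\min\bigl(p,\ n+1,\ 1+\lfloor\log r\rfloor\bigr).
\]
Then $m+1\leq M+2\leq M^2$. In the three cases for the minimum, the number
$\lfloor n/m\rfloor\log r$ is, respectively, equal to
$\lfloor n/p\rfloor\log r$, equal to zero, and at most $n$. Hence
\[
 \log\nu(T_n^{(r)})\leq2n\log M+n+\lfloor n/p\rfloor\log r\leq4\Phi.
\]

For the lower bound, Lemma~\ref{lem:symmetric} and the inequality
$\nu(C_k)\geq2$ give an absolute constant $c_0\in(0,1/2]$ such that
$\nu(C_k)\geq k^{c_0k}$ for all $k\geq2$ and all fields. Let $k$ be the
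largest integer with $2\leq k\leq n$ and $k^k\leq4r$. Then
$2r\geq k^{k/2}$, so Proposition~\ref{prop:seeds}(2) gives
\[
 \log\nu(T_n^{(r)})\geq\lfloor n/k\rfloor c_0k\log k
 \geq\frac{c_0}2\,n\log k.
\]
Either $k=n$ or $\log r<(k+1)\log(k+1)\leq k(k+1)$. In both cases
$M\leq k^3$. Thus $\log\nu(T_n^{(r)})\geq(c_0/6)\,n\log M$. Averaging this
with the bound $\log\nu(T_n^{(r)})\geq\lfloor n/p\rfloor\log r$ proves the
assertion with $c=c_0/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:C} and Fekete's lemma, $\nu(A_n)^{1/n}$ converges to
\[
 \gamma(A)=\sup_{n\geq1}\nu(A_n)^{1/n}\geq\sqrt2.
\]
This is finite for $T^{(r)}$ by Theorem~\ref{thm:upper}. It is at most
$3$ for $\SC$, because $\nu(\SC_n)\leq8\cdot3^{n-3}$ for $n\geq3$ over
every field~\cite[Corollary 3.9]{ABLL26}. Corollary~\ref{cor:dimension}
shows that $\beta(A_n)$ and $\log\dim A_n$ have the same growth rate. The
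other numerical bounds follow from Proposition~\ref{prop:seeds}(1),
Corollary~\ref{cor:T}, and Proposition~\ref{prop:doubling}.

In characteristic zero, Theorem~\ref{thm:upper} with
$m=1+\lfloor\log r\rfloor$ gives
\[
 \gamma(T^{(r)})\leq(m+1)r^{1/m}\leq e\,(2+\log r).
\]
Finally, let $k$ be the largest integer with $k^k\leq r$, so that
$\log k\sim\log\log r$. Proposition~\ref{prop:seeds}(2) and
Lemma~\ref{lem:symmetric} give
\[
 \gamma(T^{(r)})\geq\min(\nu(C_k),2r)^{1/k}\geq k^{1/2-o(1)}
 =(\log r)^{1/2-o(1)}.\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}

We end with two problems about the constants left undetermined above. The
field has characteristic zero.

\begin{question}
Is $\nu(\SC_n)=2^{n-1}$ for all $n\geq1$? Is $\nu(T_n)$ the largest
product of the parts of a partition of $n$?
\end{question}

These are the lower bounds of Section~\ref{ssec:small}. Positive answers
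would give $\gamma(\SC)=2$ and $\gamma(T)=3^{1/3}$. The first open cases
are whether $\nu(\SC_5)=16$ and whether $\nu(T_7)=12$.

\begin{question}
Is $\nu(C_n)=(n!)^{1/2+o(1)}$, and is
$\gamma(T^{(r)})=(\log r)^{1/2+o(1)}$?
\end{question}

The two gaps have a common source. Suppose that, for $G=S_j$, the
hypothesis $d\geq K|G|$ in Lemma~\ref{lem:BI} could be weakened to
$d\geq K|G|^{1/2+o(1)}$. The arguments of Section~\ref{sec:upper} would
then give a positive answer to both parts.

\end{document}
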